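\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[text={6.3in,8.6in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{den}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Nonlinear characterizations of stochastic completeness: a short proof]
{A short proof of the nonlinear characterizations\\ of stochastic completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grillo, Ishige and Muratori showed that stochastic incompleteness of a Riemannian manifold is detected both by nonuniqueness of bounded solutions to $u_t=\Delta\phi(u)$, with $\phi$ concave, and by existence of nontrivial bounded solutions to $\Delta W=\phi^{-1}(W)$. We give a short proof of their theorem from basic linear theory. Solutions are obtained from an ordinary differential equation in $L^\infty$ and are told apart by a resolvent identity. Uniqueness follows from a maximum principle for the time integral of $\phi(u_1)-\phi(u_2)$. No nonlinear boundary value problem, minimal solution or backward dual equation is needed.

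\vskip8pt
\noindent\textsc{R\'esum\'e}. Nous donnons une d\'emonstration courte des caract\'erisations non lin\'eaires de la compl\'etude stochastique dues \`a Grillo, Ishige et Muratori. Les solutions proviennent d'une \'equation diff\'erentielle ordinaire dans $L^\infty$, et une identit\'e de r\'esolvante permet de les distinguer. L'unicit\'e r\'esulte d'un principe du maximum pour l'\'equation int\'egr\'ee en temps.
\end{abstract}

\maketitle

\section{Introduction}

Consider a connected, noncompact Riemannian manifold $M$ without boundary, possibly geodesically incomplete, and let $p$ be its minimal heat kernel. One calls $M$ \emph{stochastically complete} when no heat is lost at infinity, that is, when
\[
\int_M p(t,x,y)\,dy=1\qquad\text{for all } x\in M,\ t>0 .
\]
Classically, this can be read off either from uniqueness of bounded solutions to the heat equation or from the absence of nontrivial bounded solutions to $\Delta v=v$. These criteria, and many geometric ones, are presented in \cite{GrigBams,GrigHK}.

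Grillo, Ishige and Muratori \cite{GIM} discovered that the two linear equations can be replaced by the problem of \emph{fast diffusion} type
\begin{equation}\label{par}
\begin{cases}
u_t=\Delta\phi(u) & \text{in } M\times(0,T),\\
u(\cdot,0)=u_0 & \text{in } M,
\end{cases}
\end{equation}
and by the semilinear equation
\begin{equation}\label{ell}
\Delta W=\phi^{-1}(W)\qquad\text{in } M .
\end{equation}
Their proof starts from the existence theory for nonlinear Cauchy--Dirichlet problems on bounded domains. Its technical core is a comparison between the solutions of those problems and arbitrary distributional sub- and supersolutions. This requires a backward dual equation with regularized coefficients, boundary traces of distributional solutions, and bounds on normal derivatives. The theorem is then deduced by means of a minimal solution, Jensen's inequality and two constructions of time-dependent subsolutions.

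Later, together with Punzo \cite{GIMP}, the same authors removed the concavity and sign assumptions. That proof again rests on local comparison principles, to which it adds the theories of gradient flows and $m$-accretive operators and a finer barrier argument. Counterparts on graphs are due to Schmidt and Zimmermann \cite{SZ} for the elliptic equation, and to Bianchi, Hua, Setti and Wojciechowski \cite{BHSW} for the parabolic one. The latter also proceed by exhaustion and nonlinear comparison.

Our purpose is to prove the theorem of \cite{GIM} without this apparatus. We quote no result on nonlinear diffusion, not even existence of solutions. Besides elementary functional analysis, we use only the basic properties of the resolvent of $\Delta$, linear elliptic regularity, Rellich's theorem and Kato's inequality.

\subsection{Statement of the main result}

As in \cite{GIM}, let $\mathfrak C$ consist of the continuous, concave, strictly increasing functions $\phi:[0,+\infty)\to[0,+\infty)$ that vanish at $0$ and are $C^1$ on $(0,+\infty)$. Solutions are distributional, see Definitions \ref{ds} and \ref{de}.

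\begin{thm}[{\cite[Theorem 1.1]{GIM}}]\label{main}
Fix a connected, noncompact Riemannian manifold $M$, a function $\phi\in\mathfrak C$, a time $T\in(0,+\infty]$ and a nonnegative $u_0\in L^\infty(M)$. Each of the following properties implies the other two:
\begin{enumerate}[(a)]
\item $M$ is stochastically incomplete;
\item problem \eqref{par} has more than one nonnegative solution in $L^\infty(M\times(0,T))$;
\item equation \eqref{ell} has a bounded solution $W\ge0$ with $W\not\equiv0$.
\end{enumerate}
\end{thm}

By Proposition \ref{exist} below, \eqref{par} always has at least one nonnegative bounded solution. So we also obtain the formulation in \cite[Theorem 1.2]{GIM}: there is exactly one if and only if $M$ is stochastically complete.

\begin{oss}\rm
Several ingredients are borrowed. The approximation in Proposition \ref{exist} is the pseudoparabolic regularization studied by Novick-Cohen and Pego \cite{NP}, and its limit is identified by Minty's device \cite{Minty}. The idea of distinguishing solutions by a value at infinity, attained in an integral sense, is in \cite{GIMP}; here the exact identity \eqref{label} replaces the barriers used there. Passing to time integrals or potentials is a classical way to prove uniqueness, see \cite{Pierre,V}. The proof of $(a)\Rightarrow(c)$ is a standard monotone iteration. That of $(c)\Rightarrow(a)$ is a distributional form of the weak maximum principle of Pigola, Rigoli and Setti \cite{PRS}, for which see also \cite{GIMP}.

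Proposition \ref{PMP} is a parabolic maximum principle of Bony type. Such results are known, and are usually derived from Aleksandrov--Krylov estimates, see \cite{Tso}. We prove it directly, by differentiating in time the energy of an obstacle problem \cite{KS}, written in dual form. Differentiation of the energy of an envelope is familiar from pluripotential theory \cite{BB}, but we do not know of an earlier use of it for the present purpose.
\end{oss}

Section \ref{fde} describes the strategy in the model case. Section \ref{sol} contains the definitions and the construction of solutions, and Section \ref{proof} the proof of Theorem \ref{main}. The two maximum principles we need are proved in Appendix \ref{app}.

\section{The fast diffusion case}\label{fde}

This section is only motivation. Take $\phi(u)=u^m$ with $0<m<1$, and let $u_1,u_2$ be bounded solutions with the same datum. The function $U:=\int_0^t(u_1^m-u_2^m)\,ds$ satisfies $\Delta U=u_1-u_2$, whence
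\[
U_t\le\left[(\Delta U)^+\right]^m .
\]
Stochastic completeness supplies, on large domains, functions $h\ge0$ with $\Delta h\le\delta$ that are large on the boundary and small on a given compact set. If $U$ were smooth, at a positive maximum of $U-\varepsilon t-h$ we would find $\varepsilon\le U_t\le\delta^m$, which is false for small $\delta$. This would give $U\le0$, and uniqueness by symmetry. In fact $U_t$ and $\Delta U$ are merely bounded measurable functions, and Proposition \ref{PMP} shows that this is enough.

In the opposite direction, we build a solution for which, formally, $u^m$ equals a given constant $b$ at infinity. On a stochastically incomplete manifold $b$ can be recovered from $u$, so different constants give different solutions.

\section{On the concepts of solution and their construction}\label{sol}

We use the same notions of solution as \cite{GIM}. Relations between measurable functions are meant almost everywhere.

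\begin{den}\label{ds}
A nonnegative $u\in L^\infty(M\times(0,T))$ solves \eqref{par} if, for each $\xi\in C^2_c(M\times[0,T))$,
\begin{equation}\label{weak}
\int_0^T\!\!\int_M\left[u\,\xi_t+\phi(u)\,\Delta\xi\right]dx\,dt+\int_M u_0\,\xi(\cdot,0)\,dx=0 .
\end{equation}
\end{den}

\begin{den}\label{de}
A nonnegative $W\in L^\infty(M)$ solves \eqref{ell} if $\phi^{-1}(W)$ is defined and locally integrable, and \eqref{ell} holds in the sense of distributions.
\end{den}

We recall some linear facts, see \cite{Dod} and \cite[Chapters 5, 7, 8]{GrigHK}. For $\lambda>0$ and $f\in L^\infty(M)$ set
\[
G_\lambda f(x):=\int_0^\infty\!\!\int_M e^{-\lambda t}\,p(t,x,y)\,f(y)\,dy\,dt ,
\qquad H_\lambda:=1-\lambda G_\lambda1 .
\]
The operator $G_\lambda$ is bounded and order preserving on $L^\infty(M)$. It is weak$^*$ continuous, being the adjoint of a bounded operator on $L^1(M)$. One has $(\lambda-\Delta)G_\lambda f=f$, and the resolvent identity $G_\lambda=G_1+(1-\lambda)G_1G_\lambda$ can be written as
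\begin{equation}\label{res}
F=G_1(F-\Delta F)\qquad\text{whenever } F=G_\lambda f .
\end{equation}
Moreover $0\le H_\lambda\le1$ and $\Delta H_\lambda=\lambda H_\lambda$. Since $1-\int_Mp(t,x,y)\,dy$ is nonnegative and continuous, for each fixed $\lambda>0$
\begin{equation}\label{SC}
M\text{ is stochastically complete}\iff H_\lambda\equiv0 .
\end{equation}

Finally, fix an exhaustion $\{D_k\}$ of $M$ by smooth, relatively compact domains. Replacing $p$ by the Dirichlet heat kernel of $D_k$ turns $H_\lambda$ into the classical solution $H_{\lambda,k}$, with values in $[0,1]$, of $\Delta H=\lambda H$ in $D_k$, $H=1$ on $\partial D_k$. These kernels increase to $p$, so $H_{\lambda,k}\downarrow H_\lambda$. Hence, \emph{if $M$ is stochastically complete}, for any $A,\delta>0$ the functions $h_k:=A\,H_{\delta/A,\,k}\in C^\infty(\overline{D}_k)$ satisfy
\begin{equation}\label{barrier}
h_k\ge0,\qquad 0\le\Delta h_k\le\delta,\qquad h_k=A\ \text{ on }\partial D_k,\qquad \lim_{k\to\infty}h_k=0\ \text{ pointwise}.
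\end{equation}

\begin{pro}\label{exist}
Let $\phi\in\mathfrak C$, $0\le u_0\in L^\infty(M)$, $K>\|u_0\|_\infty$ and $b\in[0,\phi(K)]$. Then \eqref{par}, with $T=+\infty$, has a solution $0\le u\le K$ such that
\begin{equation}\label{label}
b\,H_1=\int_0^\infty\theta\,\phi(u)\,dt-G_1\!\left[\int_0^\infty\left(\theta\,\phi(u)+\theta'u\right)dt\right]
\end{equation}
for every $\theta\in C^\infty_c(0,+\infty)$ with $\int_0^\infty\theta\,dt=1$.
\end{pro}

\begin{proof}
Only the values of $\phi$ on $[0,K]$ matter, so we redefine $\phi$ to be $0$ on $(-\infty,0]$ and $\phi(K)$ on $[K,+\infty)$. Let $\phi_n$ be its piecewise linear interpolant at the points $jK/n$, $j\in\mathbb Z$. Then $\phi_n$ is Lipschitz and $\phi_n\to\phi$ uniformly.

\smallskip
\emph{Approximation.} The ordinary differential equation in $L^\infty(M)$
\begin{equation}\label{ode}
\partial_tu_n=n\left(w_n-\phi_n(u_n)\right),\qquad w_n:=b+nG_n\!\left(\phi_n(u_n)-b\right),\qquad u_n(0)=u_0,
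\end{equation}
has a globally Lipschitz right-hand side, hence a $C^1$ solution for all $t\ge0$. From $w_n=nG_n\phi_n(u_n)+bH_n$ we see that $0\le w_n\le\phi(K)$. Thus $\partial_tu_n\ge0$ where $u_n<0$, and $\partial_tu_n\le0$ where $u_n>K$, so that $0\le u_n\le K$. Applying $n-\Delta$ to $w_n-b$ gives
\begin{equation}\label{approx}
\Delta w_n=n\left(w_n-\phi_n(u_n)\right)=\partial_tu_n .
\end{equation}
Consequently \eqref{res}, with $F=w_n-b$, reads
\begin{equation}\label{label-n}
b\,H_1=w_n-G_1\!\left(w_n-\partial_tu_n\right).
\end{equation}
Along a subsequence, $u_n\to u$ and $w_n\to w$ weakly$^*$ in $L^\infty(M\times(0,+\infty))$, with $0\le u\le K$. Test \eqref{approx} with $\xi$ and \eqref{label-n} with $\theta$, integrate by parts and let $n\to\infty$. We obtain \eqref{weak} and \eqref{label} with $w$ in place of $\phi(u)$. It remains to show that $w=\phi(u)$.

\smallskip
\emph{Identification of the limit.} Let $\Phi_n(s):=\int_0^s\phi_n$. By \eqref{approx} we have $w_n(t)\in H^2_{\rm loc}(M)$ and
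\[
\partial_t\Phi_n(u_n)+n\left(w_n-\phi_n(u_n)\right)^2=w_n\,\Delta w_n=\tfrac12\Delta(w_n^2)-|\nabla w_n|^2 .
\]
Fix $D=D_k$ and $\tau\in(0,+\infty)$, and integrate against a nonnegative $\eta\in C_c^\infty(M)$ equal to $1$ on $D$. As $\Phi_n(u_n)$ and $w_n$ are uniformly bounded,
\begin{equation}\label{energy}
\sup_n\int_0^\tau\!\!\int_D\left[|\nabla w_n|^2+n\left(w_n-\phi_n(u_n)\right)^2\right]dx\,dt<+\infty .
\end{equation}
In particular $\partial_tu_n=\Delta w_n$ is bounded in $L^2(0,\tau;H^{-1}(D))$. Since $L^2(D)$ embeds compactly in $H^{-1}(D)$, the Arzel\`a--Ascoli theorem gives $u_n\to u$ in $C([0,\tau];H^{-1}(D))$. Also, $\zeta w_n\to\zeta w$ weakly in $L^2(0,\tau;H^1_0(D))$ for each $\zeta\in C_c^\infty(D\times(0,\tau))$. Pairing the two sequences, we find that $u_nw_n\to uw$ in distributions.

By \eqref{energy} again, $w_n-\phi(u_n)\to0$ in $L^2_{\rm loc}$. We may therefore pass to the limit in the inequality $(u_n-s)(\phi(u_n)-\phi(s))\ge0$, which yields, outside one null set,
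\[
(u-s)\left(w-\phi(s)\right)\ge0\qquad\text{for all } s\in\mathbb Q .
\]
Letting $s$ tend to $u(x,t)$ from either side, we get $w=\phi(u)$.
\end{proof}

\section{Proof of the main result}\label{proof}

\begin{proof}[Proof of $(a)\Rightarrow(b)$]
Fix $K>\|u_0\|_\infty$, and in \eqref{label} take $\theta$ supported in $(0,T)$. The right-hand side then depends only on the restriction of $u$ to $M\times(0,T)$. Since $H_1\not\equiv0$ by \eqref{SC}, distinct values of $b\in[0,\phi(K)]$ give distinct solutions on $M\times(0,T)$.
\end{proof}

\begin{proof}[Proof of $(b)\Rightarrow(a)$]
Let $M$ be stochastically complete, and let $u_1,u_2$ solve \eqref{par}. Put
\[
z:=u_1-u_2,\qquad w:=\phi(u_1)-\phi(u_2),\qquad U(x,t):=\int_0^tw(x,s)\,ds .
\]
Using \eqref{weak} with $\xi(x,t)=\int_t^T\zeta(x,s)\,ds$, where $\zeta\in C_c^\infty(M\times(0,T))$, we obtain $\Delta U=z$ in distributions.

Fix $\varepsilon>0$ and $\tau\in(0,T)$. As $\phi$ is nondecreasing, and uniformly continuous on bounded intervals, there is $\delta>0$ such that $w\le\varepsilon$ wherever $z<\delta$. Take $h_k$ as in \eqref{barrier}, with this $\delta$ and with $A>\tau\|w\|_\infty$, and consider
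\[
V:=U-\varepsilon t-h_k\qquad\text{in } D_k\times[0,\tau].
\]
Then $V\le0$ at $t=0$, and also in a neighbourhood of $\partial D_k$ independent of $t$. Both $V_t=w-\varepsilon$ and $\Delta V=z-\Delta h_k$ are bounded. Where $\Delta V<0$ we have $z<\delta$, hence $V_t\le0$. Proposition \ref{PMP} gives $V\le0$.

Letting $k\to\infty$, then $\varepsilon\downarrow0$ and $\tau\uparrow T$, we get $U\le0$. Exchanging $u_1$ and $u_2$ gives $U=0$, and so $u_1-u_2=\Delta U=0$.
\end{proof}

\begin{proof}[Proof of $(a)\Rightarrow(c)$]
Since $\phi$ is concave and strictly increasing, $\phi'\ge\phi'(1)>0$ on $(0,1]$. Put $b:=\phi(1)$ and $\lambda:=1/\phi'(1)$. On $[0,b]$ the function $g(s):=\lambda s-\phi^{-1}(s)$ is then continuous and nondecreasing, with $0\le g\le\lambda b$. Define
\[
W_0:=0,\qquad W_{j+1}:=b\,H_\lambda+G_\lambda\,g(W_j).
\]
By induction $0\le W_j\le W_{j+1}\le b$, and by monotone convergence the limit satisfies $W=bH_\lambda+G_\lambda g(W)$. Hence $(\lambda-\Delta)W=g(W)$, which is \eqref{ell}. Finally $W\ge bH_\lambda$, so $W\not\equiv0$ by \eqref{SC}.
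\end{proof}

\begin{proof}[Proof of $(c)\Rightarrow(a)$]
Suppose that $M$ is stochastically complete and that $W$ solves \eqref{ell}, with $A:=\|W\|_\infty>0$. Take $h_k$ as in \eqref{barrier}, with $\delta:=\phi^{-1}(A/2)>0$. The function $f:=W-A/2-h_k$ is negative near $\partial D_k$. On $\{f>0\}$ we have $W>A/2$, and therefore $\Delta f\ge\phi^{-1}(W)-\delta\ge0$. Proposition \ref{EMP} gives $f\le0$ in $D_k$. Letting $k\to\infty$ we find $W\le A/2$, a contradiction.
\end{proof}

\begin{oss}\rm
Concavity and differentiability of $\phi$ entered only in $(a)\Rightarrow(c)$. The proof of $(a)\Leftrightarrow(b)$ applies to sign-changing data and solutions, and to any continuous, nondecreasing, nonconstant $\phi:\mathbb R\to\mathbb R$. In Proposition \ref{exist} one replaces $[0,K]$ by a compact interval $I$ that contains the values of $u_0$ and on which $\phi$ is nonconstant, and takes $b\in\phi(I)$. This recovers the parabolic theorem of \cite{GIMP} as well, including the existence of infinitely many solutions.
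\end{oss}

\appendix

\section{Maximum principles on bounded domains}\label{app}

Let $D\subset M$ be a smooth, relatively compact domain, and let $\Gamma$ be the inverse of $-\Delta$ in $D$ with zero boundary values. It is a compact, symmetric, order preserving operator on $L^2(D)$. We use Kato's inequality in the following form: if $f$ and $\Delta f$ belong to $L^1_{\rm loc}(D)$, then
\begin{equation}\label{kato}
\Delta f^+\ge\chi_{\{f\ge0\}}\,\Delta f\qquad\text{in distributions}.
\end{equation}
The statement in \cite[Lemma A]{Kato}, which allows variable coefficients and so applies in charts, is $\Delta|f|\ge\operatorname{sgn}(f)\,\Delta f$. To get \eqref{kato}, apply it to $f+c$, add $\Delta f$ to both sides and let $c\downarrow0$.

\begin{pro}[Elliptic maximum principle]\label{EMP}
Let $f,\Delta f\in L^1_{\rm loc}(D)$. Suppose that $f\le0$ outside a compact subset of $D$ and that $\Delta f\ge0$ on $\{f>0\}$. Then $f\le0$ in $D$, and $\Delta f\le0$ on $\{f=0\}$.
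\end{pro}

\begin{proof}
For $c>0$ the function $(f-c)^+$ has compact support, and it is subharmonic by \eqref{kato}. Testing with a nonnegative $\eta\in C_c^\infty(D)$ that equals $\Gamma1$ near this support gives $0\le\int_D(f-c)^+\Delta\eta\,dx=-\int_D(f-c)^+\,dx$. Hence $f\le0$. Now \eqref{kato} reads $0\ge\chi_{\{f=0\}}\Delta f$.
\end{proof}

\begin{pro}[Parabolic maximum principle]\label{PMP}
Let $\tau\in(0,+\infty)$ and $V(t)=V_0+\int_0^tv(s)\,ds$, where $V_0\in L^\infty(D)$ and $v,\Delta V\in L^\infty(D\times(0,\tau))$. Suppose that $V_0\le0$, that $V(t)\le0$ outside a compact subset of $D$ for every $t$, and that
\begin{equation}\label{sign}
v\le0\quad\text{a.e.\ on }\{\Delta V<0\}.
\end{equation}
Then $V\le0$.
\end{pro}

\begin{proof}
Fix $L>\|\Delta V\|_\infty$, let $\mathcal M:=\{\mu\in L^2(D):0\le\mu\le L\}$, and define
\[
J(t,\mu):=\int_D\left(V(t)-\tfrac12\Gamma\mu\right)\mu\,dx,\qquad E(t):=\max_{\mu\in\mathcal M}J(t,\mu).
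\]
The maximum is attained because $\mathcal M$ is weakly compact and $\Gamma$ is compact. The functions $J(\cdot,\mu)$ are uniformly Lipschitz, so $E$ is Lipschitz. Since $V_0\le0$, we have $E(0)=0$.

We claim that $E'\le0$ almost everywhere. For a.e.\ $t$ the following hold: $E'(t)$ exists; $V'(t)=v(t)$ in $L^1(D)$, by Lebesgue's differentiation theorem; $|\Delta V(t)|\le L$; and \eqref{sign} is valid at time $t$. Fix such a $t$ and a maximizer $\mu$, and put
\[
f:=V(t)-\Gamma\mu,\qquad\text{so that}\qquad f\le V(t),\qquad \Delta f=\Delta V(t)+\mu .
\]
Maximality gives $\int_Df\,(\nu-\mu)\,dx\le0$ for all $\nu\in\mathcal M$. For $\nu=L\chi_{\{f>0\}}$ the integrand is nonnegative, so it vanishes. This means that
\[
\mu=L\ \text{ on }\{f>0\},\qquad \mu=0\ \text{ on }\{f<0\}.
\]
By the first relation $\Delta f\ge0$ on $\{f>0\}$, so Proposition \ref{EMP} shows that $f\le0$ and that $\Delta f\le0$ on $\{f=0\}$. By the second relation, $\{\mu>0\}$ is then contained in $\{f=0\}$. Thus on $\{\mu>0\}$ we have $\Delta V(t)\le-\mu<0$, and $v(t)\le0$ by \eqref{sign}. Since $s\mapsto E(s)-J(s,\mu)$ is nonnegative and vanishes at $s=t$,
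\[
E'(t)=\int_Dv(t)\,\mu\,dx\le0 ,
\]
as claimed.

It follows that $J(t,\sigma\nu)\le E(t)\le0$ for all $t\in[0,\tau]$, $\nu\in\mathcal M$ and $\sigma\in(0,1)$. Dividing by $\sigma$ and letting $\sigma\downarrow0$, we get $\int_DV(t)\,\nu\,dx\le0$ for all $\nu\in\mathcal M$, that is, $V(t)\le0$.
\end{proof}

\end{document}
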